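\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\sM}{\mathsf M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Spectral correlations of arbitrary order\\ in chaotic many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $n$-point correlation functions of the energy levels of chaotic bosonic lattice systems, such as the Bose-Hubbard model, from the interference between periodic solutions of the nonlinear Schr\"odinger equation. The main step is a determinant formula for the sum of all encounter diagrams, valid for any number of spectral determinants. We prove it to all orders, both with time-reversal invariance and with a weak flux that breaks it. Under the physical assumptions already used for $n=2$, the formula yields the correlation functions of the Gaussian Orthogonal Ensemble and of its entire crossover to the Gaussian Unitary Ensemble, for every $n$ and including all oscillatory terms. This fixes the distributions of level spacings and of their ratios. We also obtain the joint statistics of the subspectra of systems with discrete symmetries.
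\end{abstract}

\section{Introduction}

Gutzwiller's trace formula \cite{Gutzwiller} turns questions about quantum spectra into questions about classical periodic orbits. One of its main applications is to the conjecture \cite{BGS} that the levels of a chaotic system are distributed like the eigenvalues of a large random matrix. For the two-point correlation function the leading term was explained in \cite{HOdA,Berry}. The higher orders were traced to orbits that differ in close encounters \cite{SR,M05}, and the oscillatory terms were obtained from resummed spectral determinants \cite{BK,H07,KM,M09}; see \cite{Review} for a recent review. Dubertrand and M\"uller \cite{DM} carried this programme over to bosons on a lattice. They expressed the level density at fixed particle number through periodic solutions of the nonlinear Schr\"odinger equation (see also \cite{Engl}). For chaotic dynamics they then recovered the two-point function of the Gaussian Orthogonal or Unitary Ensemble (GOE, GUE).

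The two-point function is only a small part of Wigner-Dyson statistics. The distribution of spacing ratios, which was the quantity tested numerically in \cite{DM}, involves the correlation functions of all orders $n$. About these much less is known, even for a single particle. Without time-reversal invariance, Nagao and M\"uller \cite{NM} obtained the GUE result from a diagonal approximation, and M\"uller and Novaes \cite{MN2} showed that the encounter corrections to the non-oscillatory terms cancel. With time-reversal invariance, which is the case of the Bose-Hubbard model, the corrections form infinite series. For $n>2$ only their leading terms have been evaluated \cite{Nagao,MN1}, and \cite{MN2} names the other symmetry classes and the oscillatory terms as the remaining problem. In the crossover between the two classes only low orders have been computed even for $n=2$ \cite{SN,Saito}. All correlation functions have been obtained for quantum graphs \cite{PW}, but by a supersymmetry method that rests on an average over bond phases.

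In the present paper we sum all encounter diagrams for every $n$. In terms of the level density $d(E)$ and its smooth part $\bar d$, the correlation functions at distinct arguments are
\begin{equation}
R_n(\epsilon_1,\dots,\epsilon_n)=\frac1{\bar d^{\,n}}\Big\langle\prod_{j=1}^n d\Big(E+\frac{\epsilon_j}{\pi\bar d}\Big)\Big\rangle ,
\end{equation}
where the average runs over $E$. We will find the Pfaffian
\begin{equation}\label{result}
R_n=\Pf\begin{pmatrix}-D(\epsilon_j-\epsilon_k)&S(\epsilon_j-\epsilon_k)\\-S(\epsilon_j-\epsilon_k)&I(\epsilon_j-\epsilon_k)\end{pmatrix}_{j,k=1,\dots,n}
\end{equation}
with $S(\epsilon)=\sin\epsilon/\epsilon$ and
\begin{equation}\label{DI}
D(\epsilon)=\int_0^1 ds\,s\sin(\epsilon s)\,e^{\gamma(s^2-1)/4},\qquad
I(\epsilon)=\int_1^\infty\frac{ds}{s}\sin(\epsilon s)\,e^{-\gamma(s^2-1)/4}.
\end{equation}
Here $\gamma\ge0$ measures the breaking of time-reversal invariance. These are the correlation functions of the GOE for $\gamma=0$, of the GUE for $\gamma\to\infty$, and of the Pandey-Mehta ensemble in between \cite{PM,Mehta}. The two-point results of \cite{DM} correspond to $n=2$ at the two ends of this range.

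Our standard example is a ring of $L\geq3$ sites with $N$ bosons,
\begin{equation}\label{BH}
\hat H=-\frac J2\sum_k\big(e^{i\theta}\hat a_{k+1}^\dagger\hat a_k+{\rm h.c.}\big)+\sum_k v_k\hat a_k^\dagger\hat a_k+\frac U2\sum_k(\hat a_k^\dagger)^2\hat a_k^2 ,
\end{equation}
in the limit $N\to\infty$ with $L$ and $UN$ fixed. The phase $\theta$ represents a flux, and generic site energies $v_k$ remove the geometric symmetries. The argument applies equally to any other system, with one or many particles, that meets the conditions of subsection \ref{cond}.

The derivation has two parts of different status. The reduction of $R_n$ to a sum over diagrams uses the physical assumptions of \cite{DM,M09,Saito}. We do not prove these, so (\ref{result}) is a semiclassical result and not a rigorous theorem about the Hamiltonian (\ref{BH}). The evaluation of the diagram sum, Eq.~(\ref{main}) below, is a mathematical identity and is proved in full.

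Section 2 sets up the generating function and its diagrams, and section 3 sums them. In section 4 we add the oscillatory contributions and obtain (\ref{result}) as well as the distribution of spacing ratios. Section 5 deals with discrete symmetries. Two appendices contain the evaluation of a matrix integral.

\section{Generating function}

\subsection{Trace formula and spectral determinants}

We start from the trace formula of \cite{DM} for fixed $N$,
\begin{equation}
d(E)\approx\bar d(E)+\frac1{\pi\hbar}{\rm Re}\sum_pA_pe^{iS_p/\hbar}.
\end{equation}
The sum runs over the solutions of the nonlinear Schr\"odinger equation that are periodic up to a global phase. We call them orbits. They have actions $S_p$, stability amplitudes $A_p$ and periods $T_p=\tau_pT_H$, where $T_H=2\pi\hbar\bar d$ is the Heisenberg time.

Let $\Delta(x)=\det(E+\frac{x}{2\pi\bar d}-\hat H)$ be the spectral determinant in the $N$-particle sector. Integrating the trace formula gives its retarded and advanced approximations, for $\pm{\rm Im}\,x>0$ \cite{M09},
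\begin{equation}\label{Dpm}
\Delta^\pm(x)\propto\exp\Big(\mp i\pi\mathcal N(E)\mp\frac{ix}2-\sum_pF_p^\pm e^{\pm i\tau_px}\Big).
\end{equation}
Here $\mathcal N$ is the smooth counting function, $F_p^+=A_pe^{iS_p/\hbar}/T_p$ and $F_p^-=(F_p^+)^*$. Repetitions of orbits are neglected as usual. All correlation functions follow from
\begin{equation}\label{Z}
Z=\Big\langle\prod_{j=1}^n\frac{\Delta(u_j)}{\Delta(z_j)}\Big\rangle ,\qquad u_j\in\mathbb R,\quad{\rm Im}\,z_j\ne0 .
\end{equation}

\subsection{Conditions}\label{cond}

We use the same input as the existing treatments of the two-point function.

(i) At $\theta=0$ the flow in the phase space with fixed $N$ is hyperbolic and its Frobenius-Perron operator has a gap. Until section 5 it has no symmetry besides time reversal. As discussed in \cite{DM}, for the Bose-Hubbard model this means neglecting small regular regions.

(ii) The energy average retains only sets of orbits that coincide up to time reversal and reconnections in encounters. Their weights are those derived in \cite{M09,Saito} and recalled below.

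(iii) For real arguments the Riemann-Siegel lookalike formula $\Delta=\Delta^++\Delta^-$ holds, with the expansions of both summands cut off at the cumulative period $T_H/2$ \cite{BK}. As in \cite{KM,M09,NM}, each resulting term of (\ref{Z}) is evaluated at complex arguments, where the cut-off is immaterial, and is then continued analytically. Divergent series are Borel summed.

A weak flux changes the action of an orbit by $-N\theta\int\mathcal J\,dt$, where $N\mathcal J=\partial H/\partial\theta$ is odd under time reversal. On long orbits this integral is treated as a Gaussian random walk \cite{SN,Saito}. A piece of orbit of duration $\tau T_H$ then interferes with its time reverse with weight $e^{-\gamma\tau}$, where
\begin{equation}
\gamma=\frac{4N^2\theta^2T_H}{\hbar^2}\int_0^\infty dt\,\langle\mathcal J(t)\mathcal J(0)\rangle
\end{equation}
and the average is over the energy shell. Since $T_H\propto N^{L-2}$, the crossover takes place at $\theta\propto N^{-L/2}$.

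\subsection{Diagonal approximation}

To each of the $2n$ arguments $x$ in (\ref{Z}) we assign a weight $m$ and a side $\varsigma$. The weight is $1$ in the denominator and $-1$ in the numerator. The side is $1$ for a retarded and $-1$ for an advanced determinant. The side of $z_j$ is the sign of ${\rm Im}\,z_j$, whereas by (iii) the sides of the $u_j$ are summed over. We write $Z=\sum_\varsigma Z_\varsigma$ and $\lambda=m\varsigma$.

The term $Z_\varsigma$ contains the phase $\exp(i\pi\mathcal N\sum\lambda)$ and survives the average only if $\sum\lambda=0$. The weights then add up to zero on each side. We list the retarded arguments as $a_i=-ix$ with weights $m_i$, and the advanced ones as $b_j=ix$ with weights $m_j'$. An orbit taken from one of the determinants then carries a factor $m_ie^{-a_i\tau_p}$ or $m'_je^{-b_j\tau_p}$.

Pairs of equal or mutually time-reversed orbits are summed using the rule $\sum_p|F_p^+|^2\to\int d\tau/\tau$ \cite{HOdA}. They give
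\begin{equation}\label{diag}
\exp\int_0^\infty\frac{d\tau}\tau(1+e^{-\gamma\tau})\sum_{ij}m_im_j'e^{-(a_i+b_j)\tau}=Z_0Z_\gamma,\qquad
Z_\gamma=\prod_{ij}(a_i+b_j+\gamma)^{-m_im_j'} .
\end{equation}
Including the remaining contributions as a factor \cite{M09}, we have
\begin{equation}\label{Zs}
Z_\varsigma=\Big(\prod_xe^{i\lambda x/2}\Big)Z_0Z_\gamma\,(1+Z_{\rm off}).
\end{equation}

\subsection{Encounters}

An $\ell$-encounter has $2\ell$ ports. We number them cyclically, with odd ports on the left and even ports on the right. Retarded stretches connect the ports $2k-1$ and $2k$, and advanced stretches connect $2k$ and $2k+1$. A diagram consists of $V$ encounters and an arbitrary pairing of all their ports by $\cL$ links. The links and the retarded stretches form the retarded orbits. The same links and the advanced stretches form the advanced orbits.

Each orbit is given a direction and a label $i$ or $j$, which says from which determinant it is taken. We set $\mu=1$ for a link traversed in opposite directions by its two orbits, and $\mu=0$ otherwise. A stretch has $\sigma=1$ if it is traversed from left to right and $\sigma=-1$ otherwise. For an encounter we put $\nu=\frac12(\sum_{\rm ret}\sigma-\sum_{\rm adv}\sigma)$. Then
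\begin{equation}\label{rules}
1+Z_{\rm off}=\sum_{V\ge0}\frac1{V!}\sum_{\ell_1,\dots,\ell_V\ge2}\ \sum_{\substack{\rm links,\ labels,\\ \rm directions}}\ \prod_{\rm ret}m_i\prod_{\rm adv}m_j'\ 
\frac{\prod_{\rm enc}\frac{-1}{2\ell}\big(\sum a+\sum b+\gamma\nu^2\big)}{\prod_{\rm links}(a+b+\gamma\mu)} .
\end{equation}
The first two products run over orbits, and $\sum a+\sum b$ runs over the $2\ell$ stretches of an encounter.

For four determinants this is Eq.~(47) of \cite{Saito}. Its derivation does not depend on the number of determinants, since an orbit is affected by its label only through the factor $m_ie^{-a_i\tau_p}$ or $m'_je^{-b_j\tau_p}$. For $\gamma=0$ the rules for general $n$ are also given in \cite{MN1}.

We call $\kappa=\cL-V$ the order of a diagram. The contribution of a diagram is homogeneous of degree $-\kappa$ in $a_i,b_j,\gamma$, and each order contains finitely many diagrams. All series in the next section are formal series graded in this way.

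\section{Sum over encounters}

\subsection{Determinant formula}

We define
\begin{equation}
w(\tau)=\frac{e^{-\gamma\tau^2}}{1+2\tau},\qquad g_0(x)=\frac1{x+\gamma},
\end{equation}
and the two series
\begin{align}
g(x)&=w(-\partial_x)\,g_0(x)=\int_0^\infty d\tau\,e^{-(x+\gamma)\tau}\,\frac{e^{-\gamma\tau^2}}{1+2\tau},\label{g}\\
f(x)&=w(\partial_x)^{-1}g_0(x)=\int_0^\infty d\tau\,e^{-(x+\gamma)\tau}\,(1-2\tau)e^{\gamma\tau^2}.\label{f}
\end{align}
For now the integrals are understood term by term, after Taylor expansion of the last factors.

Let $a,b$ run over the arguments of weight $1$, and $\ta,\tb$ over those of weight $-1$. We form a matrix whose rows are labelled by the $a$ and $\tb$, and whose columns are labelled by the $b$ and $\ta$,
\begin{equation}
\sM[g,f]=\begin{pmatrix}g(a+b)&\dfrac1{a-\ta}\\[3mm]\dfrac1{b-\tb}&-f(\ta+\tb)\end{pmatrix}.
\end{equation}
It is square if $\sum m_i=\sum m_j'$. We will show that for any number of determinants with $\sum m_i=\sum m_j'=0$, and to all orders,
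\begin{equation}\label{main}
\boxed{\;1+Z_{\rm off}=\frac{\det\sM[g,f]}{\det\sM[g_0,g_0]}\;}
\end{equation}

For the proof we allow arbitrary complex weights and enlarge the set of diagrams. We add auxiliary vertices with $2\ell\ge2$ ports. They are connected and counted like encounters, but carry the factor $\frac1{2\ell}\cdot2(\sum m_i+\sum m_j')$. The order is still the number of links minus the number of true encounters, so each order remains finite. We denote the enlarged sum by $\cG=\sum_\kappa\cG_\kappa$. In the physical case the auxiliary vertices vanish and $\cG=1+Z_{\rm off}$.

\subsection{Determinants in the denominator}

First take $n$ retarded and $n$ advanced arguments, all of weight $1$, with distinct positive $a_i$ and distinct positive $b_j$. In appendix A we show that $\cG$ is then the Laplace expansion of an ordinary integral over real symmetric matrices. In appendix B we evaluate that integral exactly. Comparing the two results gives
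\begin{equation}\label{unit}
\cG=\frac{\det[g(a_i+b_j)]}{\det[g_0(a_i+b_j)]}\qquad\text{for every }n .
\end{equation}

\subsection{Determinants in the numerator}

We now have to pass to negative weights. This cannot be done directly in (\ref{unit}), since the size of the matrix depends on the weights. We therefore rewrite the ratio of determinants in a form that is polynomial in them.

Call a function \emph{admissible} if it is a finite sum of expressions
\begin{equation}
\sum_{i_1,\dots,i_r}\sum_{j_1,\dots,j_s}m_{i_1}\cdots m_{i_r}m'_{j_1}\cdots m'_{j_s}\,\phi(a_{i_1},\dots,a_{i_r};b_{j_1},\dots,b_{j_s}).
\end{equation}
Here the kernels $\phi$ do not depend on the number of determinants, and are holomorphic when all arguments have positive real part. An admissible function depends only on the formal sums $\ba=\sum m_i[a_i]$ and $\bb=\sum m_j'[b_j]$, which means that the weights of coinciding arguments add up. By (\ref{rules}), every $\cG_\kappa$ is admissible.

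For admissible $\Phi$ we define operators $\cD_k$ by expanding in powers of $t$,
\begin{multline}\label{Dk}
\sum_{k\ge0}\frac{t^k}{k!}\cD_k\Phi=\frac1t\oint\frac{dv}{2\pi i}\prod_i\Big(\frac{v+t-a_i}{v-a_i}\Big)^{m_i}\prod_j\Big(\frac{v+b_j+\gamma}{v+t+b_j+\gamma}\Big)^{m_j'}\\
\times\Phi\big(\ba+[v+t]-[v],\bb\big).
\end{multline}
The contour lies in ${\rm Re}\,v>0$ and encircles all $a_i$. At $t=0$ the integrand is independent of $v$, so there is no term in $1/t$. The operator $\cD_k$ lowers the degree of homogeneity by $k$.

The function $\cD_k\Phi$ is again admissible. Indeed, the Taylor coefficients of the two products are polynomials in $\sum_im_i(v-a_i)^{-l}$ and $\sum_jm_j'(v+b_j+\gamma)^{-l}$. Those of the last factor are admissible, with kernels holomorphic in $v$. Integration over $v$ then produces kernels that are holomorphic in the remaining variables. It follows that each order $\mathcal H_\kappa$ of
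\begin{equation}
\mathcal H=\exp\Big(-\gamma\cD_2+\sum_{k\ge1}\frac{2^k}k\cD_k\Big)\,1
\end{equation}
is admissible.

Now let all weights be $\pm1$, with distinct arguments and $\sum m_i=\sum m'_j$. We evaluate (\ref{Dk}) by residues for small $t$. If $m_i=1$ there is a pole at $v=a_i$, and if $m_i=-1$ there is one at $v=a_i-t$. In both cases $\ba+[v+t]-[v]$ is $\ba$ with $a_i$ moved to $a_i+m_it$. The residue is $tm_i\,\Xi^{-1}e^{tm_i\partial_{a_i}}(\Xi\Phi)$, where
\begin{equation}\label{Xi}
\Xi=Z_\gamma\prod_{i<i'}(a_i-a_{i'})^{m_im_{i'}}\prod_{j<j'}(b_j-b_{j'})^{m_j'm_{j'}'}=\pm\det\sM[g_0,g_0].
\end{equation}
The last equality is Cauchy's formula for $\det[1/(X-X')]$, with $X\in\{a+\gamma,-\tb\}$ and $X'\in\{-b,\ta+\gamma\}$. Hence $\cD_k=\Xi^{-1}\sum_im_i(m_i\partial_{a_i})^k\,\Xi$. Since $\ln w(\tau)=-\gamma\tau^2+\sum_k(-2\tau)^k/k$, we obtain
\begin{equation}
\mathcal H=\frac1{\det\sM[g_0,g_0]}\prod_aw(-\partial_a)\prod_{\ta}w(\partial_{\ta})^{-1}\,\det\sM[g_0,g_0].
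\end{equation}

In each term of the determinant, each variable occurs in exactly one factor. The operators therefore act entry by entry. They turn $g_0(a+b)$ into $g(a+b)$ and $g_0(\ta+\tb)$ into $f(\ta+\tb)$. The entry $1/(a-\ta)$ is unchanged because $-\partial_a=\partial_{\ta}$ on it, and $1/(b-\tb)$ is not acted on. Thus
\begin{equation}\label{H}
\mathcal H=\frac{\det\sM[g,f]}{\det\sM[g_0,g_0]} .
\end{equation}

By (\ref{unit}) and (\ref{H}), the admissible function $\cG_\kappa-\mathcal H_\kappa$ vanishes for unit weights with equally many retarded and advanced arguments. By analyticity this remains true for complex and for coinciding arguments. So the difference vanishes for all positive integer weights with $\sum m_i=\sum m_j'$. For fixed arguments it is a polynomial in the weights, and therefore it vanishes on the whole hyperplane $\sum m_i=\sum m'_j$. This hyperplane contains the physical weights, which proves (\ref{main}). At each order both sides are rational, so the restriction on the real parts can be dropped.

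\subsection{Discussion}

As a check, take one determinant of each kind, and put $y=a+b+\gamma$ and $\tilde y=\ta+\tb+\gamma$. The first order of (\ref{main}) is
\begin{equation}
\frac{(a-\ta)(b-\tb)}{(a+\tb+\gamma)(\ta+b+\gamma)}\Big(-\frac2y-\frac2{\tilde y}-\frac{2\gamma}{y^2}+\frac{2\gamma}{\tilde y^2}\Big).
\end{equation}
This agrees with the sum of Eqs.~(38) and (44) of \cite{Saito}, which were found by enumerating the diagrams with one 2-encounter. For four determinants the higher orders of (\ref{main}) confirm the random-matrix prediction quoted there.

Several of our tools come from earlier work. The correspondence between encounters and the vertices of a sigma model is due to \cite{M05,M09}. It was extended to a flux in \cite{Saito}, the crossover sigma model being that of \cite{AIE}. An auxiliary matrix integral was solved with the Harish-Chandra-Itzykson-Zuber formula in \cite{MN2}, for the unitary class. The operator (\ref{Dk}) is a degenerate Macdonald operator, whose action on two kinds of variables is known from \cite{SV}. What we have added is the exact summation with time-reversed orbits and flux for any number of determinants, including those in the numerator. The latter are needed for the oscillatory terms, to which we now turn.

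\section{Spectral statistics}

\subsection{Oscillatory contributions}

We return to the energy variables, ordered as $(x_1,\dots,x_{2n})=(u_1,z_1,\dots,u_n,z_n)$. The rows of $\sM$ correspond to the points with $\lambda=1$, and the columns to those with $\lambda=-1$. Let $\sM_0$ be the matrix obtained by replacing both $g(x)$ and $f(x)$ by $1/x$. All its entries have the form $i/(x-x')$. By (\ref{Xi}) the quotient $Z_\gamma/\det\sM[g_0,g_0]$ does not depend on $\gamma$, so (\ref{Zs}) and (\ref{main}) give
\begin{equation}
Z_\varsigma=\Big(\prod_xe^{i\lambda x/2}\Big)Z_0^2\,\frac{\det\sM[g,f]}{\det\sM_0}.
\end{equation}

Define an antisymmetric $2n\times2n$ matrix $k_\varsigma$ by $k_\varsigma(x,x')=-i\sM[g,f]_{xx'}$ for $\lambda=1$, $\lambda'=-1$, and by $k_\varsigma(x,x')=0$ for $\lambda=\lambda'$. Define $k^0_\varsigma$ in the same way from $\sM_0$. The ratio of determinants is then $\Pf k_\varsigma/\Pf k_\varsigma^0$. Moreover
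\begin{equation}
\Pf k^0_\varsigma=\prod_{i<j}(x_i-x_j)^{\lambda_i\lambda_j},\qquad Z_0^2=\prod_{i<j}(x_i-x_j)^{\lambda_i\lambda_j-m_im_j},
\end{equation}
where the indices now run over all $2n$ points. The first identity is again Cauchy's formula. Its sign follows by induction, on comparing the residues as two points with opposite $\lambda$ merge. The second holds because $\lambda_i\lambda_j-m_im_j$ is $-2m_im_j$ for points on opposite sides and zero otherwise; the factors of $i$ cancel since the weights on each side sum to zero. We thus have
\begin{equation}
Z_\varsigma=\prod_{i<j}(x_i-x_j)^{-m_im_j}\ \Pf\big[e^{i\lambda_ix_i/2}\,k_\varsigma(x_i,x_j)\,e^{i\lambda_jx_j/2}\big].
\end{equation}

The prefactor no longer depends on the sides. The Pfaffian vanishes if $\sum\lambda\ne0$, so we may sum over the sides of all $u_j$ without restriction. Each point occurs once in each term of a Pfaffian, and this sum can therefore be done entry by entry. All Riemann-Siegel terms combine into
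\begin{equation}\label{ZPf}
Z=\prod_{i<j}(x_i-x_j)^{-m_im_j}\ \Pf\big[K(x_i,x_j)\big],
\end{equation}
where $K$ is antisymmetric and
\begin{align}
K(u,z)&=\frac{e^{-i\varsigma(u-z)/2}}{u-z},&&\varsigma={\rm sgn\,Im}\,z,\notag\\
K(z,z')&=-ie^{i(z-z')/2}g\big(-i(z-z')\big),&&{\rm Im}\,z>0>{\rm Im}\,z',\label{K}\\
K(u,u')&=-i\big[e^{-i\epsilon}f(-2i\epsilon)-e^{i\epsilon}f(2i\epsilon)\big],&&\epsilon=(u-u')/2 .\notag
\end{align}
For $z,z'$ in the same half-plane $K(z,z')=0$.

So far (\ref{ZPf}) is an identity between series, but it contains only the two series $g$ and $f$ in one variable. Regarded as series in $1/x$ at fixed $\gamma$, they have the Borel representations (\ref{g}) and (\ref{f}). The argument of $g$ has positive real part and the integral converges as it stands. With $s=1+2\tau$ it gives
\begin{equation}\label{Kzz}
K(z,z')=-\frac i2\int_1^\infty\frac{ds}s\,e^{i(z-z')s/2-\gamma(s^2-1)/4}.
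\end{equation}

The argument of $f$ is imaginary, so its Borel integral runs along the imaginary half-axis on which $e^{-x\tau}$ decays. Take $\epsilon>0$, and substitute $s=1-2\tau$ in the first term of $K(u,u')$ and $s=2\tau-1$ in the second. This yields
\begin{equation}\label{Kuu}
K(u,u')=-\frac i2\Big(\int_{1-i\infty}^{1}-\int_{-1-i\infty}^{-1}\Big)ds\,s\,e^{-i\epsilon s+\gamma(s^2-1)/4}=-D(\epsilon),
\end{equation}
because by Cauchy's theorem the two contours combine into the interval $[-1,1]$. The case $\epsilon<0$ follows by antisymmetry. The same result is obtained if (\ref{f}) is integrated along the real axis and cut off at $\tau=\frac12$, that is, at half the Heisenberg time.

For $\gamma=0$, Eq.~(\ref{ZPf}) has the Pfaffian structure that Borodin and Strahov \cite{BS} derived for the GOE. Here it arises from periodic orbits.

\subsection{Correlation functions}

Differentiating (\ref{Z}) with respect to all $u_j$ at $u_j=z_j$ gives the average of a product of traces of resolvents. To turn the $j$th trace into $d/\bar d$, we take $i$ times the difference between its values at $z_j=2\epsilon_j+i0$ and $z_j=2\epsilon_j-i0$.

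We take these differences first. They act on the entries of the Pfaffian separately, and by (\ref{K}) and (\ref{Kzz}) they replace
\begin{equation}
K(u,z)\to S\Big(\frac{u-z}2\Big),\qquad K(z,z')\to I\Big(\frac{z-z'}2\Big).
\end{equation}
After this step the Pfaffian is regular at $u_j=z_j$. The prefactor in (\ref{ZPf}) is
\begin{equation}
\prod_j(u_j-z_j)\prod_{j<k}\frac{(u_j-z_k)(z_j-u_k)}{(u_j-u_k)(z_j-z_k)} .
\end{equation}
All derivatives must act on the first product, and the second product equals $1$ at $u_j=z_j$. What remains is the Pfaffian (\ref{result}).

Pandey and Mehta \cite{PM,Mehta} found these correlation functions for Gaussian matrices interpolating between the GOE and the GUE. Their kernels contain $e^{\pm2\pi^2\rho^2s^2}$, so their parameter is related to ours by $\gamma=8\pi^2\rho^2$. Their normalisation differs by a replacement $D\to cD$, $I\to I/c$, which leaves the Pfaffian unchanged.

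For $\gamma=0$ and $n=2$ we have
\begin{equation}
R_2=1-S(\epsilon)^2-S'(\epsilon)\Big(\frac\pi2\,{\rm sgn}\,\epsilon-{\rm Si}\,\epsilon\Big),
\end{equation}
whose asymptotic expansion is the series given in \cite{DM}. For $\gamma\to\infty$ both $D$ and $I$ vanish and $R_n\to\det[S(\epsilon_j-\epsilon_k)]$, in agreement with \cite{NM,MN2}.

\subsection{Spacing ratios}

With all $R_n$ known we can also treat consecutive levels. In our units the mean spacing is $\pi$. By inclusion and exclusion, two adjacent spacings have the joint density
\begin{equation}\label{joint}
p(s_1,s_2)=\sum_{k\ge0}\frac{(-1)^k}{\pi^{k+2}\,k!}\int_{[0,s_1+s_2]^k}d^k\epsilon\;R_{k+3}(0,s_1,s_1+s_2,\epsilon_1,\dots,\epsilon_k).
\end{equation}
The functions $S$, $D$ and $I$ are bounded by a constant $C$. Hadamard's inequality then gives $|R_n|\le(2nC^2)^{n/2}$, so the series converges absolutely. The same argument applies to any number of adjacent spacings.

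All these distributions therefore coincide with those of large random matrices. In particular, the ratio $r=s_2/s_1$ has the density $P(r)=\int_0^\infty ds\,s\,p(s,rs)$. For $\gamma=0$ this is the large-matrix GOE distribution, whose $3\times3$ approximation \cite{Atas} was compared with the Bose-Hubbard spectrum in \cite{DM}.

\section{Symmetries}

Now let $\theta=0$, and let a finite group of site permutations commute with $\hat H$. We consider irreducible representations $\alpha$ with real characters $\chi_\alpha$ and dimensions $q_\alpha$. The Frobenius-Schur indicator is $\iota_\alpha=1$ for real and $\iota_\alpha=-1$ for pseudo-real representations. Each $\alpha$ has its own subspectrum, and we insert into (\ref{Z}) ratios of determinants belonging to several of them.

The trace formula for a subspectrum runs over the orbits of a fundamental domain. Each orbit is weighted with the character $\chi_\alpha$ of the group element needed to close it in the full phase space \cite{Robbins,DM}. We follow \cite{JMS}, where two-point functions were treated, and assume that the links carry independent, uniformly distributed group elements. The Heisenberg time of a subspectrum is $q_\alpha$ times that of the fundamental domain. If energies are measured in terms of the mean spacing of the subspectrum, a diagram therefore gains a factor $q_\alpha^{\cL-V}$.

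The element $h$ of a link occurs twice in the product of characters. We average over one link at a time, using the classical identities
\begin{align}
\langle\chi_\alpha(hh_1)\chi_\beta(h^{-1}h_2)\rangle_h&=\delta_{\alpha\beta}\,\chi_\alpha(h_1h_2)/q_\alpha,\notag\\
\langle\chi_\alpha(hh_1h^{-1}h_2)\rangle_h&=\chi_\alpha(h_1)\chi_\alpha(h_2)/q_\alpha,\\
\langle\chi_\alpha(hh_1hh_2)\rangle_h&=\iota_\alpha\,\chi_\alpha(h_1^{-1}h_2)/q_\alpha\notag
\end{align}
together with $\chi_\alpha(h^{-1})=\chi_\alpha(h)$. By the first identity a connected diagram vanishes unless all its orbits belong to the same $\alpha$.

Each step removes one link and changes the number of closed curves by $-1$, $1$ or $0$ respectively. We start with $\mathcal O$ orbits and end with one curve of weight $q_\alpha$ for each encounter. The number of steps of the third kind therefore has the parity of $\mathcal O+V-\cL$, and the average is $\iota_\alpha^{\mathcal O+V-\cL}q_\alpha^{V-\cL}$. The powers of $q_\alpha$ cancel.

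Since $1+Z_{\rm off}$ is the exponential of the sum of connected diagrams, it factorises over the subspectra. So does the diagonal factor, by the orthogonality of characters. The smooth phases could now cancel between different subspectra, allowing terms in which the retarded weights of one subspectrum have a nonzero sum $m$. For such terms the integral in (\ref{diag}) must be started at the shortest period $T_{\min}$, and they are suppressed by $(T_{\min}/T_H)^{2m^2}$. Hence $Z$ factorises, and \emph{the subspectra are independent at the level of all joint correlation functions}.

For $\iota_\alpha=1$ each factor is given by (\ref{ZPf}) with $\gamma=0$. This covers all representations of the dihedral group. Apart from the degeneracies enforced by symmetry, the spectrum of the ring with $v_k=0$ is thus a superposition of independent GOE spectra.

Pseudo-real representations, such as the two-dimensional one of the quaternion group, lead to Kramers degeneracy and to the Gaussian Symplectic Ensemble (GSE) \cite{JMS2}. The sign $(-1)^{\mathcal O+V-\cL}$ amounts to reversing all weights and changing the sign of all odd orders. Consequently (\ref{main}) and (\ref{ZPf}) remain valid with $\gamma=0$ and $w(\tau)=1+2\tau$. Repeating the steps of section 4 gives (\ref{result}) with
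\begin{equation}
I(\epsilon)=S'(\epsilon),\qquad D(\epsilon)={\rm Si}\,\epsilon-\frac\pi2\,{\rm sgn}\,\epsilon .
\end{equation}
Without the last summand these are the correlation functions of the GSE \cite{Mehta}, with $\bar d$ counting each Kramers pair twice.

That summand comes from the pole of $1/w(-\tau)$ at $\tau=\frac12$, and it affects only oscillatory terms. All non-oscillatory terms of the GSE are therefore established for every $n$ on the same footing as (\ref{result}). If we cut off the integral for $f$ at $\tau=\frac12$, as described after (\ref{Kuu}), we get $D={\rm Si}\,\epsilon$ and hence the complete GSE result. In the symplectic case, however, this cut-off is an additional prescription which we have not derived. For $n=2$ the missing terms are discussed in \cite{Braun}.

\appendix

\section{Diagrams from a matrix integral}

Let $Q$ range over the real symmetric $4n\times4n$ matrices with $Q^2=1$ and $\tr Q=0$, equipped with the $O(4n)$-invariant probability measure. We set
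\begin{gather*}
\alpha={\rm diag}(a_1,\dots,a_n,-b_1,\dots,-b_n),\qquad A=\alpha\otimes1_2,\\
\Lambda={\rm diag}(1_{2n},-1_{2n}),\qquad Y=1_{2n}\otimes\sigma_y,
\end{gather*}
where $\sigma_y$ is the Pauli matrix, and consider
\begin{equation}
\mathcal I(\eta)=\int dQ\,e^{\cE(Q)/\eta},\qquad\cE=\frac14\tr A(Q-\Lambda)+\frac\gamma{32}\big(\tr QYQY-4n\big).
\end{equation}
The first term of $\cE$ has its unique maximum at $Q=\Lambda$, since $a_i,b_j>0$. The second term is also maximal there, since $QY$ is unitary. Laplace's method thus gives the expansion of $\mathcal I$ for $\eta\to0^+$.

We write the positive eigenspace of $Q$ as the graph of $B^T$, for a real $2n\times2n$ matrix $B$. Then
\begin{equation}
Q=\Lambda C(W),\qquad C(W)=\frac{1+W}{1-W}=1+2\sum_{k\ge1}W^k,\qquad W=\begin{pmatrix}0&B\\-B^T&0\end{pmatrix},
\end{equation}
and the invariant measure is $dQ\propto\det(1+BB^T)^{-2n}dB$.

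In an eigenbasis of $Y$, the rows of $B$ have indices $\rho=(i,\sigma)$ and the columns have indices $\rho'=(j,\sigma')$, with $\sigma,\sigma'=\pm1$. Reality of $B$ means that reversing both signs conjugates an entry. The trace $\tr(BB^T)^\ell$ is the sum of the monomials
\begin{equation}
[B]_\ell=B_{\rho_1\rho_1'}B^*_{\rho_2\rho_1'}B_{\rho_2\rho_2'}\cdots B^*_{\rho_1\rho_\ell'} .
\end{equation}
We identify the row indices with retarded stretches and the column indices with advanced stretches. The factors $B$ and $B^*$ are the left and right ports.

By cyclic symmetry, the part of degree $2\ell$ of the first term of $\cE$ is $\frac{(-1)^\ell}{2\ell}\sum(\sum a+\sum b)[B]_\ell$. For the second term we use that $\Lambda$ commutes with $Y$ and anticommutes with $W$. This gives $\tr QYQY=\tr C(-W)YC(W)Y$, whose part of degree $2\ell$ is
\begin{equation}
4\sum_{k=0}^{2\ell-1}(-1)^k\tr W^kYW^{2\ell-k}Y .
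\end{equation}
Let $\sigma_0,\dots,\sigma_{2\ell-1}$ be the signs met along a cyclic sequence of indices. After averaging over cyclic shifts, this sequence has the coefficient
\begin{equation}
\frac4{2\ell}\sum_{k,k'}(-1)^{k-k'}\sigma_k\sigma_{k'}=\frac4{2\ell}(2\nu)^2 .
\end{equation}
Each monomial $[B]_\ell$ occurs in both diagonal blocks of $W^{2\ell}$, with the sign $(-1)^\ell$. Altogether
\begin{align}
\cE&=\sum_{\ell\ge1}\frac{(-1)^\ell}{2\ell}\sum_{\rm indices}\Big(\sum a+\sum b+\gamma\nu^2\Big)[B]_\ell,\\
\ln\det(1+BB^T)^{-2n}&=\sum_{\ell\ge1}\frac{(-1)^\ell}{2\ell}\sum_{\rm indices}4n\,[B]_\ell .
\end{align}

For $\ell=1$ we have $\nu^2=(\sigma-\sigma')^2/4=\mu$. The Gaussian integral over this term of $\cE$ is a constant times $\eta^{2n^2}Z_0Z_\gamma$, and it gives $\langle|B_{\rho\rho'}|^2\rangle=\eta/(a_i+b_j+\gamma\mu)$.

We expand all other terms and apply Wick's theorem. A contraction of $B$ with $B^*$ preserves the labels $i,j$ and the signs. A contraction of $B$ with $B$, or of $B^*$ with $B^*$, preserves the labels and reverses both signs. This is exactly how the directions of two orbits continue along a link that joins opposite sides or equal sides of encounters. The index sums are therefore the sums over labels and directions in (\ref{rules}).

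The measure supplies the auxiliary vertices, as $4n=2(\sum m_i+\sum m_j')$. Compared with $\cG$, each link has an extra factor $\eta$, each encounter a factor $(-1)^{\ell-1}/\eta$, and each auxiliary vertex a factor $(-1)^\ell$. These combine to $(-\eta)^\kappa$, so that
\begin{equation}\label{asym1}
\mathcal I(\eta)\sim c_n\,\eta^{2n^2}Z_0Z_\gamma\sum_\kappa(-\eta)^\kappa\cG_\kappa
\end{equation}
with $c_n$ depending only on $n$.

\section{Exact evaluation of the matrix integral}

We identify $\mathbb R^{4n}$ with $\mathbb C^{2n}$ by means of the complex structure $iY$. An orthonormal basis of the positive eigenspace of $Q$ then forms the columns of a complex $2n\times2n$ matrix $\Gamma$. Its distribution is proportional to $\delta({\rm Re}\,\Gamma^\dagger\Gamma-1)\,d\Gamma$.

The projector $(1+Q)/2$ acts as $v\mapsto\Gamma\,{\rm Re}(\Gamma^\dagger v)$. The complex-linear part $(Q+YQY)/2$ of $Q$ is therefore the Hermitian matrix $X=\Gamma\Gamma^\dagger-1$. Real traces are twice the complex ones, so $\tr AQ=2\tr\alpha X$ and $\tr QYQY=4\tr X^2-4n$.

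For square complex matrices, the map $\Gamma\mapsto\Gamma^\dagger\Gamma$ takes Lebesgue measure to a multiple of Lebesgue measure on the positive Hermitian matrices. This is the complex Wishart distribution with exponent zero \cite{Forrester}. Hence $\Gamma^\dagger\Gamma=1+i\Omega$, where $\Omega$ is uniformly distributed over the real antisymmetric matrices of norm less than 1.

It follows that $X$ has eigenvalues $\pm s_1,\dots,\pm s_n$, with a density proportional to $\prod_{j<k}(s_j^2-s_k^2)^2$ on $[0,1]^n$, as for any invariant ensemble of antisymmetric matrices \cite{Mehta}. The distribution of $X$ is invariant under $U(2n)\subset O(4n)$, and
\begin{equation}
\cE=\frac12\tr\alpha X-\frac12\sum_i(a_i+b_i)+\frac\gamma4\sum_k(s_k^2-1).
\end{equation}

The Harish-Chandra-Itzykson-Zuber formula \cite{HC,IZ} states that, for Hermitian $\beta$ and $X$ with eigenvalues $\beta_i$ and $\xi_j$, the unitary average of $e^{\tr\beta UXU^\dagger}$ is a constant times
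\begin{equation}
\frac{\det[e^{\beta_i\xi_j}]}{\prod_{i<j}(\beta_i-\beta_j)(\xi_i-\xi_j)} .
\end{equation}
We apply it with $\beta=\alpha/2\eta$. For $\xi=(s_1,-s_1,\dots,s_n,-s_n)$ the product of the differences $\xi_i-\xi_j$ is $\prod_k2s_k\prod_{j<k}(s_j^2-s_k^2)^2$. This cancels the eigenvalue density and leaves the measure $\prod_kds_k/s_k$.

Next we use de Bruijn's formula \cite{deBruijn}. It says that the integral over $s_1,\dots,s_n$ of a $2n\times2n$ determinant with columns $\phi_i(s_k),\psi_i(s_k)$ equals $n!\Pf[\int(\phi_i\psi_j-\phi_j\psi_i)]$. We obtain
\begin{gather}
\mathcal I(\eta)=c_n'\,\eta^{n(2n-1)}\,e^{-\sum_i(a_i+b_i)/2\eta}\,\frac{\Pf[h(\alpha_i-\alpha_j)]}{\prod_{i<j}(\alpha_i-\alpha_j)},\\
h(x)=\int_0^1\frac{ds}s\,\sinh\frac{xs}{2\eta}\;e^{\gamma(s^2-1)/4\eta}.
\end{gather}

As $|h(x)|\le e^{|x|/2\eta}$, every term of the Pfaffian that pairs two of the $a_i$ is exponentially small after multiplication with the prefactor. The other terms add up to $\pm\det[h(a_i+b_j)]$. For $x>0$ the integral $h(x)$ is dominated by its upper end, and the substitution $s=1-2\eta\tau$ gives the asymptotic series
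\begin{equation}
h(x)\sim\eta\,e^{x/2\eta}\int_0^\infty d\tau\,e^{-(x+\gamma)\tau}\frac{e^{\eta\gamma\tau^2}}{1-2\eta\tau}=\eta\,e^{x/2\eta}\,g^{(-\eta)}(x).
\end{equation}
Here $g^{(-\eta)}$ is the series (\ref{g}) with its term of order $\kappa$ beyond $g_0$ multiplied by $(-\eta)^\kappa$.

Finally, Cauchy's formula shows that $\det[g_0(a_i+b_j)]=\pm Z_0Z_\gamma\prod_{i<j}(\alpha_i-\alpha_j)$. Therefore
\begin{equation}\label{asym2}
\mathcal I(\eta)\sim c_n''\,\eta^{2n^2}Z_0Z_\gamma\,\frac{\det[g^{(-\eta)}(a_i+b_j)]}{\det[g_0(a_i+b_j)]}.
\end{equation}
The series in (\ref{asym1}) and (\ref{asym2}) both begin with 1, so $c_n=c_n''$. Since asymptotic expansions are unique, they agree term by term. This proves (\ref{unit}).

\end{document}
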